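\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,esint}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}

\title[$L^q$ estimates for parabolic nonlocal $p$-Laplacian type equations]{$L^{q}$ estimates for parabolic nonlocal $p$-Laplacian type equations with BMO kernel coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Calder\'on--Zygmund estimates for degenerate and singular evolution equations of $s$-fractional $p$-Laplacian type. For $1<p\le q<\infty$ and $0<\sigma<\min\{\frac{s}{p-1},1-s\}$, a divergence form datum in $L^q_tW^{\sigma,q}_x$ gives a solution in $L^q_tW^{s+\sigma,q}_x$. The kernel coefficient has small mean oscillation in space near the diagonal and is merely measurable in time. Additional integrability of the solution is assumed when $p\le\frac{2n}{n+2s}$. For $p\ge2$, $sp>p-1$ and translation invariant kernels, we also obtain gradient integrability with the exponent dictated by scaling, and a Lipschitz criterion. The proofs compare a solution with its own translates and use no intrinsic cylinders.
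\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview and main results}
This paper concerns the evolution equation
\begin{equation}\label{eq}
\partial_tu+(-\Delta_p)^s_Au=(-\Delta_p)^{\frac sp}f+g\quad\text{in }\Omega_T=\Omega\times(0,T),
\end{equation}
where $J(a)=|a|^{p-2}a$,
\[
(-\Delta_p)^s_Au(x,t)=2\,\mathrm{p.v.}\int_{\R^n}A(x,y,t)\frac{J(u(x,t)-u(y,t))}{|x-y|^{n+sp}}\,dy
\quad\text{and}\quad(-\Delta_p)^{\frac sp}=(-\Delta_p)^{\frac sp}_1 .
\]
We take $0<s<1<p<\infty$ and an open set $\Omega\subset\R^n$. The kernel coefficient $A$ is measurable and satisfies
\[
A(x,y,t)=A(y,x,t)\quad\text{and}\quad\Lambda^{-1}\le A\le\Lambda .
\]
Write $d_\alpha v=(v(x,t)-v(y,t))/|x-y|^\alpha$. Our first goal is the implication
\begin{equation}\label{goal}
d_0f\in L^q_{\loc}\Big(\frac{dx\,dy\,dt}{|x-y|^{n+\sigma q}}\Big)\ \Longrightarrow\ d_su\in L^q_{\loc}\Big(\frac{dx\,dy\,dt}{|x-y|^{n+\sigma q}}\Big)
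\end{equation}
for all
\begin{equation}\label{range}
q\in[p,\infty)\quad\text{and}\quad\sigma\in\Big(0,\min\Big\{\frac s{p-1},1-s\Big\}\Big).
\end{equation}

The local model is the equation $\partial_tu-\operatorname{div}(B|\nabla u|^{p-2}\nabla u)=-\operatorname{div}(|F|^{p-2}F)$ with $p>\frac{2n}{n+2}$. Kinnunen and Lewis \cite{KL} proved higher integrability of $\nabla u$ for measurable $B$. Acerbi and Mingione \cite{AM} proved that $F\in L^q_\loc$ implies $\nabla u\in L^q_\loc$ for all $q>p$ when $B$ is of VMO type. Sharp estimates for non-divergence data are given in \cite{ABDM}.

The stationary nonlocal theory is well developed. For $p=2$ we refer to Mengesha, Schikorra and Yeepo \cite{MSY} and to Nowak \cite{N}. For $p\ge2$, Byun and Kim \cite{BK} proved the stationary form of \eqref{goal}, and their paper is our starting point. Non-divergence data are treated by Diening and Nowak \cite{DN} and, for $p<2$, by Sen and Sk \cite{SS}. At the gradient level, B\"ogelein, Duzaar, Liao and Moring \cite{BDLM} obtained sharp integrability, and Li and Zhang \cite{LZ} obtained potential estimates.

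For evolution equations, the corresponding results that we know concern operators of linear growth, that is, $p=2$. See \cite{ABES} for self-improvement, \cite{BKK} for Calder\'on--Zygmund estimates and \cite{DKLN} for gradient estimates. For $p\ne2$ there are higher H\"older estimates \cite{BLSt,Tav,GLT}. For the homogeneous model equation there are also Lipschitz and $C^{1,\alpha}$ estimates in a range of parameters \cite{JSU,GJS}. To our knowledge, nonlocal counterparts of the theorems in \cite{KL,AM,ABDM} were not available for $p\neq2$.

The main obstacle is that for $p\ne2$ a multiple of a solution is not a solution. The local theory compensates with cylinders whose shape depends on the size of the gradient. In the covering argument of \cite{BK}, such cylinders would have to be adapted to a function of two space variables and to the tails at every scale. We avoid coverings of level sets altogether. We subtract \eqref{eq} from its translate and test with a power of the difference, as in Brasco, Lindgren and Schikorra \cite{BLS} and in \cite{BLSt}. The time derivative then has a favorable sign. The new point is that this step need not be iterated to gain differentiability. With the right power, it yields a \emph{closed} inequality between the moduli of smoothness of $u$ at all scales, in which the oscillation of $A$ is a small factor. The conditions $\sigma>0$, $\sigma<\frac s{p-1}$ and $\sigma<1-s$ express the convergence of three geometric series in this inequality.

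We now define weak solutions. For $\alpha>0$, the space $L^{p-1}_\alpha$ consists of the functions with
\[
\|v\|_{L^{p-1}_\alpha}=\Big(\int_{\R^n}\frac{|v(y)|^{p-1}}{(1+|y|)^{n+\alpha}}\,dy\Big)^{\frac1{p-1}}<\infty .
\]

\begin{defn}
A function $u\in L^p_\loc(0,T;W^{s,p}_\loc(\Omega))\cap C((0,T);L^2_\loc(\Omega))\cap L^{p-1}_\loc(0,T;L^{p-1}_{sp})$ is a weak solution to \eqref{eq} if, for all $\phi\in C_c^\infty(\Omega_T)$,
\[
-\int_{\Omega_T}u\,\partial_t\phi+\int_0^T\!\!\int_{\R^n}\!\int_{\R^n}\big(AJ(d_su)-J(d_0f)\big)d_s\phi\,\frac{dx\,dy\,dt}{|x-y|^n}=\int_{\Omega_T}g\phi .
\]
\end{defn}

The assumption on $A$ involves only the space variables.

\begin{defn}
We call $A$ $(\delta,R)$-vanishing at the diagonal if, for almost every $t$ and every ball $B\subset\Omega$ of radius at most $R$, there is a measurable function $a_{B,t}$ on $\R^n$ such that
\begin{equation}\label{bmo}
\fint_B\fint_B|A(x,y,t)-a_{B,t}(x-y)|\,dx\,dy\le\delta .
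\end{equation}
\end{defn}

A constant $a_{B,t}$ gives the diagonal BMO condition of \cite{BK} on each time slice. Translation invariant coefficients satisfy \eqref{bmo} with $\delta=0$.

Put $I_\rho=(-\rho^{sp},0)$ and $Q_\rho=B_\rho\times I_\rho$. The change of variables $(x,t)\mapsto(x_0+\rho x,t_0+\rho^{sp}t)$ preserves the form of \eqref{eq}. It multiplies $f$ by $\rho^s$ and $g$ by $\rho^{sp}$, and it replaces $R$ by $R/\rho$. Near any point we may therefore assume that
\begin{equation}\label{normal}
\text{the equation holds in a neighborhood of }\overline{Q_4},\quad\text{and}\quad R\ge1 .
\end{equation}

\begin{thm}\label{thm1}
Let $q$ and $\sigma$ satisfy \eqref{range}. There is $\delta=\delta(n,s,p,\Lambda,q,\sigma)>0$ with the following property. Let $A$ be $(\delta,R)$-vanishing at the diagonal for some $R>0$, and let $u$ be a weak solution to \eqref{eq} with
\[
f\in L^q_\loc\big(0,T;W^{\sigma,q}_\loc(\Omega)\cap L^{p-1}_s\big),\qquad g\in L^{\frac q{p-1}}_\loc(\Omega_T),\qquad u\in L^q_\loc(0,T;L^{p-1}_{sp}).
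\]
If $p\le\frac{2n}{n+2s}$, assume also that $u\in L^{q/(p-1)}_\loc(\Omega_T)$. Then
\[
u\in L^q_\loc\big(0,T;W^{s+\sigma,q}_\loc(\Omega)\big)\cap L^\infty_\loc\big(0,T;W^{\beta,r}_\loc(\Omega)\big),\qquad r=q-p+2,\quad\beta=\frac{(s+\sigma)q-sp}r .
\]
Moreover, $u\in L^m_\loc(\Omega_T)$ and, under \eqref{normal},
\begin{equation}\label{est}
\begin{aligned}
&\sup_{t\in I_1}[u(t)]^r_{W^{\beta,r}(B_1)}+\int_{I_1}[u(t)]^q_{W^{s+\sigma,q}(B_1)}\,dt\\
&\quad\le c\int_{I_4}\Big(\|f\|^q_{W^{\sigma,q}(B_4)}+\|f\|^q_{L^{p-1}_s}+\|u\|^q_{L^{p-1}_{sp}}\Big)dt+c\int_{Q_4}\Big(|g|^{\frac q{p-1}}+|u|^m+1\Big).
\end{aligned}
\end{equation}
Here $m=q$ if $p\ge2$, and $q<m<\frac q{p-1}$ if $p<2$. Both $m$ and $c$ depend only on $n,s,p,\Lambda,q,\sigma$.
\end{thm}

\begin{rmk}
For $p\ge2$ and time-independent solutions, Theorem \ref{thm1} recovers the implication proved in \cite{BK}. It also gives H\"older estimates, since $W^{\beta,r}\subset C^{\beta-n/r}$ for large $q$, and $\beta-\frac nr\to s+\sigma$ as $q\to\infty$.
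\end{rmk}

\begin{rmk}
Take $q=p$ and drop \eqref{bmo}. Lemmas \ref{self} and \ref{interp} below still give $u\in L^{p+\eps}_\loc(0,T;W^{s+\eps,p+\eps}_\loc(\Omega))$ for some $\eps>0$. This is the nonlocal counterpart of \cite{KL} and the parabolic counterpart of the self-improving property in \cite{KMS,Sch}. Theorem \ref{thm1} also holds for systems in an explicit range of $q$; see Remark \ref{systems}.
\end{rmk}

\subsection{Gradient estimates for non-divergence data}
When $sp>p-1$, the range \eqref{range} stops just short of one full derivative. For translation invariant kernels we pass this threshold. Set
\[
\nu=sp-p+1\in(0,1)\quad\text{and}\quad N=\frac{n+1+\nu}\nu .
\]

\begin{thm}\label{thm2}
Let $p\ge2$, $sp>p-1$ and $\frac p{p-1}\le\gamma<\infty$. Suppose that $A(x,y,t)$ depends only on $(x-y,t)$ for $|x-y|<R$. Let $u\in L^{\gamma(p-1)}_\loc(0,T;L^{p-1}_{sp})$ be a weak solution to \eqref{eq} with $f=0$ and $g\in L^\gamma_\loc(\Omega_T)$.
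\begin{enumerate}
\item If $\gamma<N$, then $\nabla u\in L^q_\loc(\Omega_T)$ with $\displaystyle q=\frac{\gamma\,(n(p-1)+sp)}{n+1-(\gamma-1)\nu}$.
\item If $\gamma>N$, then $\nabla u\in L^\infty_\loc(\Omega_T)$.
\end{enumerate}
\end{thm}

The exponent in (1) is the only one compatible with the two-parameter scaling $u\mapsto\lambda\rho\,u(x/\rho,\lambda^{p-2}\rho^{-1-\nu}t)$. At $s=1$ it becomes the exponent of \cite{ABDM}. The proof uses no Lipschitz or $C^{1,\alpha}$ theory for the homogeneous equation. It rests on an inequality for the distribution function of the difference quotients of $u$. We do not treat the endpoints of the range of $\sigma$, nor gradient estimates for $p<2$ or for kernels that are not translation invariant.

\subsection{Plan of the paper}
Section \ref{s2} contains notation and elementary tools. In Section \ref{s3} we compare a solution with its mollifications and with its translates. Theorem \ref{thm1} is proved in Section \ref{s4}, and Theorem \ref{thm2} in Section \ref{s5}.

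\section{Preliminaries and Notations}\label{s2}

We write $a\lesssim b$ if $a\le cb$, where $c$ depends only on $n,s,p,\Lambda$ and the exponents fixed at that point. Constants denoted by $C$ may also depend on the solution and the data. We assume \eqref{normal} and use the following notation.
\begin{enumerate}
\item $I=I_4$, and $\|\cdot\|_q$ is the norm of $L^q(\R^n\times I)$. Primes on exponents denote conjugates.
\item $v_h(x,t)=v(x+h,t)$ and $D_hv=v_h-v$.
\item $S_j=\{2^{-j-1}<|\zeta|\le2^{-j}\}$ and $K(\zeta)=|\zeta|^{-n-sp}$. Thus $\int_{S_j}K\approx2^{jsp}$.
\item A \emph{cutoff} is a fixed smooth function with values in $[0,1]$ which equals $1$ on $Q_1$ and, for $t\le0$, vanishes outside $B_2\times(-2^{sp},0]$.
\end{enumerate}

The ball $B^h=B_{|h|/4}(h/2)$ is invariant under $\zeta\mapsto h-\zeta$. Averaging the identity $D_hv=D_\zeta v+(D_{h-\zeta}v)_\zeta$ over it gives
\begin{equation}\label{avg}
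\|D_hv\|_q\le2\fint_{B^h}\|D_\zeta v\|_q\,d\zeta .
\end{equation}
The same identity shows that
\begin{equation}\label{besov}
\sum_{j\ge0}2^{j\sigma q}\sup_{\zeta\in S_j}\|D_\zeta f\|^q_{L^q(B_3\times I)}\lesssim\int_I[f]^q_{W^{\sigma,q}(B_4)}\,dt .
\end{equation}

We first move the long-range interactions to the right-hand side. Put
\[
a(x,\zeta,t)=A(x,x+\zeta,t),\qquad G=|\zeta|^{s(p-1)}J(D_\zeta f),\qquad\cF=aJ(D_\zeta u)-G .
\]
Then $\cF(x+\zeta,-\zeta,t)=-\cF(x,\zeta,t)$. Hence, for $\phi$ supported in $B_3$,
\begin{equation}\label{short}
\langle\partial_tu,\phi\rangle+\int_{\R^n}\!\int_{|\zeta|\le\frac14}\cF\,D_\zeta\phi\,K\,d\zeta\,dx=\int_{\R^n}\tilde g\phi\,dx,\qquad\tilde g=g+2\int_{|\zeta|>\frac14}\cF K\,d\zeta .
\end{equation}
On $B_3\times I$ we have
\begin{equation}\label{gt}
|\tilde g|\lesssim|g|+|u|^{p-1}+|f|^{p-1}+\|u(t)\|^{p-1}_{L^{p-1}_{sp}}+\|f(t)\|^{p-1}_{L^{p-1}_s}.
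\end{equation}
For $|h|\le\frac14$ and $\phi$ supported in $B_2$, the difference $w=D_hu$ satisfies
\begin{equation}\label{diff}
\langle\partial_tw,\phi\rangle+\int_{\R^n}\!\int_{|\zeta|\le\frac14}(a\cJ+H)D_\zeta\phi\,K\,d\zeta\,dx=\int_{\R^n}\phi\,D_h\tilde g\,dx,
\end{equation}
where $D_h$ acts in the variable $x$ and
\[
\cJ=J(D_\zeta u_h)-J(D_\zeta u),\qquad H=(D_ha)J(D_\zeta u_h)-D_hG .
\]
Under the hypotheses of both theorems, $\tilde g\in L^{p'}(B_3\times I)$. So $\partial_tu\in L^{p'}(I;(W^{s,p}_0(B_3))^*)$. By the usual Steklov averaging, we may test with Lipschitz functions of the solution multiplied by Lipschitz weights, and apply the chain rule in time.

Next we give an interpolation lemma.

\begin{lem}\label{interp}
Let $B$ be a ball, $0<\theta_0<\theta<1<q$ and $u\in L^\infty(I;L^2(B))\cap L^q(I;W^{\theta,q}(B))$. Then $u\in L^m(B\times I)$ for $m=q(1+\frac{2\theta}n)$. Moreover, there is $\iota=\iota(n,\theta_0,\theta)>0$ such that $u\in L^{\tilde q}(I;W^{\theta_0,\tilde q}(B))$ whenever $q\le\tilde q\le(1+\iota)q$.
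\end{lem}

\begin{proof}
The first claim follows from the Gagliardo--Nirenberg inequality
\[
\int_B|u|^m\le c\|u\|^q_{W^{\theta,q}(B)}\|u\|^{m-q}_{L^2(B)};
\]
see \cite{BM}. For the second, write $\tilde q=(1-\lambda)q+\lambda m=q(1+\frac{2\lambda\theta}n)$. If $\lambda>0$ is small in terms of $n,\theta_0,\theta$, then $\alpha=(1-\lambda)\theta q-\theta_0\tilde q>0$. H\"older's inequality gives
\[
\int_I[u]^{\tilde q}_{W^{\theta_0,\tilde q}(B)}\le\Big(\int_I[u]^q_{W^{\theta,q}(B)}\Big)^{1-\lambda}\Big(\int_I\int_B\int_B|d_0u|^m|x-y|^{\frac\alpha\lambda-n}\Big)^\lambda<\infty.\qedhere
\]
\end{proof}

Finally, we use a version of the frequency envelopes of Tao \cite{Tao}. Given $0<\theta_0<\theta_1$ and a nonnegative sequence $(Z_j)_{j\ge0}$, set
\[
\omega_{j,k}=\min\{2^{(j-k)\theta_0},2^{(j-k)\theta_1}\}\quad\text{and}\quad\bar Z_k=\sup_{j\ge0}\omega_{j,k}Z_j .
\]
Since $\omega_{i,j}\omega_{j,k}\le\omega_{i,k}$, we have
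\begin{equation}\label{env1}
Z_j\le\bar Z_j\le\omega_{j,k}^{-1}\bar Z_k\le2^{k\theta_1-j\theta_0}\bar Z_k .
\end{equation}
Bounding the supremum by a sum gives
\begin{equation}\label{env2}
\sum_k(2^{k\theta}\bar Z_k)^q\lesssim\sum_j(2^{j\theta}Z_j)^q\quad\text{if }\theta_0<\theta<\theta_1 .
\end{equation}

\section{Comparison estimates}\label{s3}

We begin by comparing $u$ with its mollifications. This gives a small gain of differentiability for any measurable $A$. The phenomenon was found in the stationary case in \cite{KMS}, and the use of a linear test function goes back to \cite{Sch,ABES}.

\begin{lem}\label{self}
Let $f\in L^p(I;W^{\sigma,p}(B_4))$ for some $\sigma\in(0,1)$, and let $\tilde g\in L^{p'}(B_3\times I)$. If $p<2$, assume that $u\in L^{m_0}(Q_4)$ for some $m_0>2$. Then $u\in L^p(I_1;W^{\theta_*,p}(B_1))$ for some $\theta_*>s$ depending only on $n,s,p,\Lambda,\sigma,m_0$.
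\end{lem}

\begin{proof}
Let $\chi$ be a cutoff and $v=\chi u$. For $j\ge2$ put
\[
e_j=\int_I\int_{\R^n}\int_{S_j}\chi^2(x,t)|D_\zeta u|^pK\,d\zeta\,dx\,dt .
\]
Then $\sum_je_j<\infty$. Also, the integral of $|G|^{p'}K$ over $B_3\times S_j\times I$ is at most $C2^{-j\sigma p}$.

Fix $k\ge3$. Let $P$ be convolution in $x$ with an even standard mollifier supported in $B_{2^{-k}}$. We test \eqref{short} with $\phi=\chi(v-Pv)$. Since $\mathrm{Id}-P$ is symmetric and nonnegative on $L^2$,
\[
\int_I\langle\partial_tu,\phi\rangle\,dt\ge-\int u\,\partial_t\chi\,(v-Pv).
\]
We have $\|v-Pv\|_p\le C2^{-ks}$. So the last integral and $\int\tilde g\phi$ are at most $C2^{-k\alpha}$ in absolute value, for some $\alpha>0$. For $p<2$ we use here that $u\in L^{m_0}$, and we interpolate $\|v-Pv\|_{m_0'}$ between $L^p$ and $L^2$ if $m_0'>p$.

Write $\phi=\chi^2(u-Pu)+\mathcal R$, where $\mathcal R=\chi(\chi Pu-P(\chi u))$. Then $\|\mathcal R\|_p\le C2^{-k}$ and $\|\nabla\mathcal R\|_p\le C$. Put $\hat e_k=\sum_{j\ge k-1}2^{-(j-k)}e_j$. Both $|u-Pu|$ and, for $|\zeta|\le2^{-k}$, $(2^k|\zeta|)^{-1}|D_\zeta Pu|$ are pointwise bounded by $c\fint_{B_{2^{1-k}}}|D_\xi u|\,d\xi$. Therefore
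\[
\int\chi^2|u-Pu|^p\lesssim2^{-ksp}\hat e_k\quad\text{and}\quad\int\chi^2|D_\zeta Pu|^p\lesssim(2^k|\zeta|)^p2^{-ksp}\hat e_k .
\]

For $|\zeta|\le2^{-k}$ we use
\[
D_\zeta\phi=\chi^2D_\zeta u-\chi^2D_\zeta Pu+\mathcal R',\qquad\|\mathcal R'\|_p\le C|\zeta|,
\]
together with $\cF D_\zeta u\ge c^{-1}|D_\zeta u|^p-c|G|^{p'}$. For $|\zeta|>2^{-k}$, the antisymmetry of $\cF$ lets us replace $D_\zeta\phi$ by $-2\phi(x)$. H\"older's inequality on each $S_j$ now gives, with $\alpha_0=\min\{s,1-s\}$,
\[
\sum_{j\ge k}e_j\le c\sum_{j\ge2}2^{-\alpha_0|j-k|}\big(e_j+C2^{-j\sigma p}\big)^{\frac1{p'}}\hat e_k^{\frac1p}+C\big(2^{-k\alpha}+2^{-k(1-s)}+2^{-k\sigma p}\big).
\]
By Young's inequality, after decreasing $\alpha$,
\[
\sum_{j\ge k}e_j\le c\sum_{j\ge2}2^{-\alpha|j-k|}e_j+C2^{-k\alpha}.
\]
Let $0<\tau\le\min\{\alpha/2,1\}$. Multiply by $2^{\tau k}$ and sum over $3\le k\le L$. Since $\sum_{k=3}^l2^{\tau k}\ge(2^{\tau l}-8)/\tau$, we obtain
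\[
\frac1\tau\sum_j2^{\tau\min\{j,L\}}e_j\le c\sum_j2^{\tau\min\{j,L\}}e_j+\frac C\tau,
\]
with $c$ independent of $\tau$ and $L$. Take $\tau\le1/(2c)$, absorb, and let $L\to\infty$. The lemma follows with $\theta_*=s+\tau/p$.
\end{proof}

We now compare $u$ with its translates. For the rest of this section, fix
\begin{equation}\label{thetas}
q\ge p\quad\text{and}\quad s<\theta_0<\theta<\theta_1<\min\Big\{1,\frac{sp}{p-1}\Big\},
\end{equation}
and put $\sigma=\theta-s$ and
\begin{equation}\label{m}
r=q-p+2,\qquad\varkappa=\frac{sp}{\theta_1}\in(p-1,p),\qquad m=\frac{q(2-p+\varkappa)}\varkappa=q\Big(1+\frac{(2-p)\theta_1}{sp}\Big).
\end{equation}
We assume that $A$ is $(\delta,1)$-vanishing at the diagonal with $\delta\le1$, that
\begin{equation}\label{apriori}
u\in L^q(I;W^{\theta_0,q}(B_4)),
\end{equation}
and that
\begin{equation}\label{data}
\cD^q:=\int_I[f]^q_{W^{\sigma,q}(B_4)}\,dt+\int_{B_3\times I}|\tilde g|^{\frac q{p-1}}+\int_{Q_4}\big(|u|^q+|u|^m\big)<\infty .
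\end{equation}
Let $\eps_0=\min\{p-1,\frac{1-s}2\}$, let $\vartheta$ be a cutoff, and set $\chi=\vartheta^{1/\eps_0}$ and $v=\chi u$. For $j\ge0$ define
\[
U_j=\sup_{\zeta\in S_j}\|D_\zeta v\|_q,\qquad F_j=2^{-js}\sup_{\zeta\in S_j}\|D_\zeta f\|_{L^q(B_3\times I)}+2^{-j}\cD,\qquad V_j=U_j+F_j .
\]
By \eqref{besov}, \eqref{apriori} and \eqref{data}, the envelopes $\bar U_k,\bar F_k,\bar V_k$ are finite. Moreover,
\begin{equation}\label{DF}
\cD\le F_0\le2^{k\theta_1}\bar F_k .
\end{equation}

Fix $k\ge2$ and $h\in S_k$. Put $w=D_hu$ and $\eta=\min\{\chi,\chi_h\}$. Let $\eta_-$ and $\eta_+$ be the smaller and the larger of $\eta(x,t)$ and $\eta(x+\zeta,t)$. By the choice of $\chi$,
\begin{equation}\label{eta}
|D_\zeta\eta^q|\lesssim|\zeta|\,\eta_+^{q-\eps_0}\quad\text{and}\quad|\partial_t\eta^q|\lesssim\eta^{q-\eps_0}.
\end{equation}
Put $X=|D_\zeta u|+|D_\zeta u_h|$ and $Y=|w|+|w_\zeta|$, so that $|D_\zeta w|\le\min\{X,Y\}$. The product rule
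\[
D_\zeta v=\chi D_\zeta u+u_\zeta D_\zeta\chi=\chi_\zeta D_\zeta u+uD_\zeta\chi
\]
shows that, for $\zeta\in S_j$ and $j\ge2$,
\begin{equation}\label{XY}
\|\eta_+X\|_q\lesssim V_j\quad\text{and}\quad\|\eta w\|_q+\|\eta_-Y\|_q\lesssim V_k .
\end{equation}

The next lemma is the only place where \eqref{bmo} is used.

\begin{lem}\label{coef}
Let $\eps=\min\{s,\theta_0-s\}/(4n)$ and $\eps_1=\eps(p-1)/q$. For $j\ge2$,
\[
H_j:=\fint_{S_j}\|\eta_-^{p-1}H\|_{\frac q{p-1}}\,d\zeta\lesssim F_j^{p-1}+\delta^{\eps_1}2^{2n\eps(j-k)_+}\bar U_j^{p-1}.
\]
\end{lem}

\begin{proof}
The term $D_hG$ contributes at most $cF_j^{p-1}$. We have $\eta_-|D_\zeta u_h|\le|D_\zeta v_h|+c|\zeta||u_{h+\zeta}|$, and the last term also contributes at most $cF_j^{p-1}$. By Jensen's inequality, it remains to show that
\begin{equation}\label{coef1}
\fint_{S_j}\int_{B_2\times I}|D_ha|^{\frac q{p-1}}|D_\zeta v_h|^q\,dx\,dt\,d\zeta\lesssim\big(\delta\,2^{2n(j-k)_+}\big)^\eps\,\bar U_j^q .
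\end{equation}

Let $\rho=2^{-j}$. Cover $B_2$ by balls $B=B_\rho(x_i)$, $x_i\in B_2$, whose doubles have bounded overlap. Fix $t$. For $x\in B$ and $\zeta\in S_j$, the points $x$, $x+\zeta$, $x+h$, $x+h+\zeta$ lie in $B'=B_{2\rho+|h|}(x_i)$, a ball of radius less than $1$. Subtracting $a_{B',t}(-\zeta)$ from both values of $a$, we get from \eqref{bmo} that
\[
\fint_{S_j}\fint_B|D_ha|\,dx\,d\zeta\lesssim\delta\,(1+|h|/\rho)^{2n}\lesssim\delta\,2^{2n(j-k)_+}.
\]
Let $B''=B_{2\rho}(x_i+h)$. We use H\"older's inequality, the bound $|D_ha|\le\Lambda$, and the Sobolev--Poincar\'e inequality in $W^{s,q}(B'')$ with exponent $q/(1-\eps)$. This exponent is admissible because $\eps<sq/n$. We obtain
\[
\int_B|D_ha|^{\frac q{p-1}}|D_\zeta v_h|^q\,dx\lesssim\Big(\fint_B|D_ha|\,dx\Big)^\eps\rho^{sq}[v(t)]^q_{W^{s,q}(B'')}.
\]
Now average in $\zeta$, sum over the balls and integrate in $t$. Since $\theta_0>s$,
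\[
\rho^{sq}\int_I\sum_B[v]^q_{W^{s,q}(B'')}\,dt\lesssim\sum_{i\ge j-2}2^{(i-j)sq}U_i^q\lesssim\bar U_j^q .
\]
This proves \eqref{coef1}.
\end{proof}

We now prove the main comparison estimate. Let $\psi(w)=|w|^{r-2}w$ and
\[
\cE=\int_I\int_{\R^n}\int_{|\zeta|\le\frac14}\eta_-^q\,\cJ\,D_\zeta\psi(w)\,K\,d\zeta\,dx\,dt .
\]
The integrand is nonnegative, because $\cJ$ has the sign of $D_\zeta w$.

\begin{lem}\label{energy}
We have
\[
\sup_{t\in I}\int\eta^q|w|^r\,dx+\cE\lesssim2^{ksp}\Big(\bar F_k^{\eps_0}\bar V_k^{q-\eps_0}+\delta^{\eps_1}\bar V_k^q\Big).
\]
\end{lem}

\begin{proof}
Let $\psi_L(w)=\min\{|w|,L\}^{r-2}w$, and let $\Psi_L$ be its primitive with $\Psi_L(0)=0$. Uniformly in $L$,
\[
|\psi_L(w)|\le|w|^{q-p+1},\qquad0\le\Psi_L(w)\le|w|^r,\qquad|D_\zeta\psi_L(w)|\lesssim Y^{q-p}\min\{X,Y\}.
\]
We test \eqref{diff} with $\eta^q\psi_L(w)$ up to an arbitrary time. We use the identity
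\[
D_\zeta(\eta^q\psi_L(w))=\eta_-^qD_\zeta\psi_L(w)+\psi_L(w^*)D_\zeta\eta^q,
\]
where $w^*$ is the value of $w$ at whichever of $x$, $x+\zeta$ gives $\eta=\eta_+$. Letting $L\to\infty$ by Fatou's lemma and using \eqref{eta}, we bound the left-hand side of the assertion by $c(T_1+T_2+T_3+T_4)$, where
\begin{align*}
T_1&=\iiint_{|\zeta|\le\frac14}\eta_-^q|H|\,Y^{q-p}\min\{X,Y\}\,K,&
T_2&=\iiint_{|\zeta|\le\frac14}|\zeta|\,\eta_+^{q-\eps_0}\big(|\cJ|+|H|\big)|w^*|^{q-p+1}K,\\
T_3&=\iint\eta^q|D_h\tilde g|\,|w|^{q-p+1},&
T_4&=\iint\eta^{q-\eps_0}|w|^r .
\end{align*}

\noindent\textbf{Estimate of $T_1$.} For $\zeta\in S_j$, we bound the minimum by $X$ if $j\ge k$ and by $Y$ if $j<k$. H\"older's inequality and \eqref{XY} give
\[
T_1\lesssim\sum_{j\ge k}2^{jsp}H_jV_jV_k^{q-p}+\sum_{2\le j<k}2^{jsp}H_jV_k^{q-p+1}.
\]
By Lemma \ref{coef} and \eqref{env1},
\[
T_1\lesssim2^{ksp}\big(\bar F_k^{p-1}+\delta^{\eps_1}\bar V_k^{p-1}\big)\bar V_k^{q-p+1}\Big(\sum_{i\ge0}2^{-i((\theta_0-s)p-2n\eps)}+\sum_{i\ge1}2^{-i(sp-\theta_1(p-1))}\Big).
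\]
Both series converge, by \eqref{thetas} and the choice of $\eps$.

\noindent\textbf{Estimate of $T_2$.} We have $|\cJ|+|H|\lesssim X^{p-1}+|G|+|G_h|$. We write
\[
\eta_+^{q-\eps_0}X^{p-1}|w^*|^{q-p+1}=(\eta_+X)^{p-1-\eps_0}X^{\eps_0}(\eta_+|w^*|)^{q-p+1}
\]
and bound the $L^q$ norm of $X$ on $\{\eta_+>0\}$ by $4\cD$. For the terms with $G$ we use $F_j^{p-1}\le F_j^{\eps_0}V_j^{p-1-\eps_0}$. By \eqref{env1} and \eqref{DF}, both $\cD$ and $F_j$ are at most $2^{k\theta_1}\bar F_k$. Hence
\begin{align*}
T_2&\lesssim\sum_{j\ge2}2^{j(sp-1)}(2^{k\theta_1}\bar F_k)^{\eps_0}V_j^{p-1-\eps_0}V_k^{q-p+1}\\
&\lesssim2^{k\theta_1(p-1)}\bar F_k^{\eps_0}\bar V_k^{q-\eps_0}\sum_{j\ge2}2^{-j(1-sp+\theta_0(p-1-\eps_0))}.
\end{align*}
The series converges, since $1-sp+\theta_0(p-1-\eps_0)\ge1-s-\eps_0>0$. Also $2^{k\theta_1(p-1)}\le2^{ksp}$.

\noindent\textbf{Estimates of $T_3$ and $T_4$.} By H\"older's inequality and \eqref{DF},
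\[
T_3\lesssim\cD^{p-1}V_k^{q-p+1}\lesssim2^{ksp}\bar F_k^{p-1}\bar V_k^{q-p+1}.
\]
Since $\eps_0\le\varkappa<q$, we have $\eta^{q-\eps_0}|w|^r\le(\eta|w|)^{q-\varkappa}|w|^{2-p+\varkappa}$. So, by \eqref{m} and \eqref{DF},
\[
T_4\lesssim V_k^{q-\varkappa}\Big(\int_{Q_4}|u|^m\Big)^{\frac\varkappa q}\le V_k^{q-\varkappa}\cD^\varkappa\le2^{ksp}\bar F_k^\varkappa\bar V_k^{q-\varkappa}.
\]
The lemma follows, because $\bar F_k\le\bar V_k$ and $\eps_0\le p-1<\varkappa$.
\end{proof}

\section{\texorpdfstring{$L^q$}{Lq}-estimate of \texorpdfstring{$d_su$}{dsu}}\label{s4}

We first turn Lemma \ref{energy} into a closed inequality.

\begin{lem}\label{closed}
Assume \eqref{thetas}--\eqref{data}. There is $\delta_0=\delta_0(n,s,p,\Lambda,q,\theta_0,\theta_1)>0$ such that, if $\delta\le\delta_0$, then
\[
\sup_{t\in I_1}[u(t)]^r_{W^{\beta,r}(B_1)}+\int_{I_1}[u(t)]^q_{W^{\theta,q}(B_1)}\,dt\lesssim\cD^q,\qquad\beta=\frac{\theta q-sp}r .
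\]
\end{lem}

\begin{proof}
For every $p>1$ and $\kappa\in(0,1)$, and all real $a_1,a_2$,
\[
|a_1-a_2|^p\le\kappa(|a_1|+|a_2|)^p+c_\kappa(J(a_1)-J(a_2))(a_1-a_2).
\]
Moreover $|D_\zeta\psi(w)|\gtrsim Y^{q-p}|D_\zeta w|$. Therefore
\begin{equation}\label{coercive}
|D_\zeta w|^q\le Y^{q-p}|D_\zeta w|^p\lesssim\kappa X^pY^{q-p}+c_\kappa\,\cJ\,D_\zeta\psi(w).
\end{equation}
Let $h\in S_k$ with $k\ge2$. For $\zeta\in B^h$ we have $|\zeta|\approx2^{-k}$ and $K(\zeta)\approx2^{k(n+sp)}$. Hence \eqref{XY} and \eqref{coercive} give
\[
\fint_{B^h}\|\eta_-D_\zeta D_hu\|_q^q\,d\zeta\lesssim\kappa\bar V_k^q+c_\kappa2^{-ksp}\cE .
\]
At each of the four points occurring in $D_\zeta D_hv$, the value of $\chi$ differs from $\eta_-$ by at most $c|h|$. So $\|D_\zeta D_hv-\eta_-D_\zeta D_hu\|_q\lesssim2^{-k}\cD\le F_k$. We apply \eqref{avg} to $D_hv$ and then use Lemma \ref{energy}. This gives
\[
\|D_hD_hv\|_q^q\lesssim(\kappa+c_\kappa\delta^{\eps_1})\bar V_k^q+c_\kappa\bar F_k^{\eps_0}\bar V_k^{q-\eps_0}.
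\]

Put $\kappa_0=(1-2^{\theta_1-1})/2>0$. Choose first $\kappa$ and then $\delta_0$ small, and use Young's inequality together with $\bar V_k\le\bar U_k+\bar F_k$. We arrive at $\|D_hD_hv\|_q\le\kappa_0\bar U_k+c\bar F_k$. Since $2D_hv=D_{2h}v-D_hD_hv$, it follows that
\[
U_k\le\tfrac12U_{k-1}+\kappa_0\bar U_k+c\bar F_k\quad(k\ge2).
\]
For $k=0,1$ we simply have $U_k\le2\cD\le4F_k$. Multiply these inequalities by $\omega_{k,l}$ and take the supremum over $k$. By \eqref{env1} and $\omega_{k,l}\le2^{\theta_1}\omega_{k-1,l}$,
\[
\bar U_l\le(2^{\theta_1-1}+\kappa_0)\bar U_l+c\bar F_l .
\]
As $\bar U_l$ is finite, we conclude that $\bar V_l\lesssim\bar F_l$ for all $l$. By \eqref{env2}, \eqref{besov} and $\theta<1$,
\begin{equation}\label{sum}
\sum_k(2^{k\theta}\bar V_k)^q\lesssim\sum_j(2^{j\theta}F_j)^q\lesssim\cD^q .
\end{equation}
Since $v=u$ on $Q_1$, this bounds the $W^{\theta,q}$ seminorm.

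Finally, $\eta(x,t)=1$ when $x,x+h\in B_1$ and $t\in I_1$. For such $t$, Lemma \ref{energy} and \eqref{sum} give
\[
\int_{|h|\le\frac14}\int_{B_1\cap(B_1-h)}\frac{|D_hu|^r}{|h|^{n+\beta r}}\,dx\,dh\lesssim\sum_{k\ge2}2^{k(\beta r+sp)}\bar V_k^q\lesssim\cD^q .
\]
Longer differences in $B_1$ are sums of eight such differences, so the proof is complete.
\end{proof}

It remains to remove the a priori assumptions on $u$.

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $\theta=s+\sigma$. All function spaces in this proof are local in $\Omega_T$, and we apply the lemmas on small cylinders after rescaling.

If $\frac{2n}{n+2s}<p<2$, Lemma \ref{interp} gives $u\in L^{m_0}$ with $m_0=p(1+\frac{2s}n)>2$. If $p\le\frac{2n}{n+2s}$, the additional hypothesis gives $u\in L^{m_0}$ with $m_0=p'>2$. Thus Lemma \ref{self} applies for every $p$. It gives $u\in L^p_tW^{\theta_*,p}_x$ for some $\theta_*\in(s,\theta)$ depending only on $n,s,p,\Lambda,\sigma$.

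Set $\theta_0=(s+\theta_*)/2$. For a large integer $L$ and $0\le i\le L$, put
\[
q_i=p+\tfrac iL(q-p),\qquad\theta^i=\theta_*+\tfrac iL(\theta-\theta_*),\qquad m_i=q_i\Big(1+\frac{(2-p)(\theta^i+1/L)}{sp}\Big).
\]
We fix $L$, depending only on $n,s,p,\Lambda,q,\sigma$, so that for $1\le i\le L$:
\begin{enumerate}
\item $\theta+\frac1L<\min\{1,\frac{sp}{p-1}\}$;
\item $q_i\le(1+\iota)q_{i-1}$, where $\iota=\iota(n,\theta_0,\theta_*)$ is given by Lemma \ref{interp};
\item if $p>\frac{2n}{n+2s}$, then $m_i\le q_{i-1}(1+\frac2n\theta^{i-1})$.
\end{enumerate}
The last choice is possible because $p>\frac{2n}{n+2s}$ is equivalent to $\frac{2-p}{sp}<\frac2n$. Let $\delta$ be the least of the $L$ constants given by Lemma \ref{closed} for the exponents $(q_i,\theta_0,\theta^i,\theta^i+\frac1L)$ in place of $(q,\theta_0,\theta,\theta_1)$.

We show by induction that $u\in L^{q_i}_tW^{\theta^i,q_i}_x$. This holds for $i=0$. Suppose that it holds for $i-1$. By (2) and Lemma \ref{interp}, $u\in L^{q_i}_tW^{\theta_0,q_i}_x$, which is \eqref{apriori}. We also have $u\in L^{m_i}$. For $p>\frac{2n}{n+2s}$ this follows from (3) and Lemma \ref{interp}, and otherwise from $m_i<\frac q{p-1}$. Next, $f\in L^{q_i}_tW^{\theta^i-s,q_i}_x$. This is the hypothesis if $i=L$, and it follows from H\"older's inequality if $i<L$. Finally, \eqref{gt} gives $\tilde g\in L^{q_i/(p-1)}$. So \eqref{data} holds, and Lemma \ref{closed} completes the induction.

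The last step proves the asserted regularity. The local $L^\infty_tL^r_x$ bound follows from the seminorm bound, Poincar\'e's inequality and $u\in L^\infty_tL^2_x$. Under \eqref{normal}, one more application of Lemma \ref{closed} on $Q_4$, combined with \eqref{gt}, gives \eqref{est} with $m=\max\{q,m_L\}$.
\end{proof}

\begin{rmk}\label{systems}
Theorem \ref{thm1} remains true for $\R^d$-valued $u,f,g$, provided that
\begin{equation}\label{sys}
\Big(\frac{p-2}p\Big)^2+\Big(\frac{q-p}{q-p+2}\Big)^2<1 .
\end{equation}
Indeed, the scalar structure was used only for the sign of $\cJ D_\zeta\psi_L(w)$ and in \eqref{coercive}. The Jacobians of $J$ and $\psi_L$ are symmetric and positive. By their eigenvalue ratios, they turn any vector through angles of at most $\arcsin\frac{|p-2|}p$ and $\arcsin\frac{r-2}r$, respectively. Circular cones are convex, so the same bounds hold for the angles that $\cJ$ and $D_\zeta\psi_L(w)$ make with $D_\zeta w$. Under \eqref{sys}, the two bounds add up to less than $\pi/2$. Hence $\cJ\cdot D_\zeta\psi_L(w)\gtrsim|\cJ||D_\zeta\psi_L(w)|$, which gives both facts. Condition \eqref{sys} also holds for every $q_i\le q$.
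\end{rmk}

\section{Upper level sets and \texorpdfstring{$L^q$}{Lq}-estimate of \texorpdfstring{$\nabla u$}{grad u}}\label{s5}

We now assume the hypotheses of Theorem \ref{thm2} and \eqref{normal}. Then $H=0$ in \eqref{diff}. Theorem \ref{thm1} applies with exponent $\gamma(p-1)\ge p$. It gives
\[
\|D_\zeta u\|_{L^{\gamma(p-1)}(B_3\times I)}\le C|\zeta|^s\quad\text{and}\quad\tilde g\in L^\gamma(B_3\times I).
\]
Fix a unit vector $e$ and a cutoff $\chi$. For $j\ge2$ put $z_j=2^j\chi D_{2^{-j}e}u$. Define
\[
g_*=1+|\tilde g|+\int_{|\zeta|\le\frac14}|D_\zeta u|^{p-1}|\zeta|K\,d\zeta+\sum_{j\ge2}2^{j\nu}|D_{2^{-j}e}u|^{p-1}\quad\text{on }B_3\times I,
\]
and $g_*=0$ elsewhere. Since $s(p-1)+1>sp$ and $s(p-1)>\nu$, Minkowski's inequality gives $g_*\in L^\gamma$. Finally, let
\[
\Phi(\lambda)=\sup_{j\ge2}|\{z_j>\lambda\}|\le|Q_2|\quad\text{and}\quad\Gamma(\lambda)=\sup\Big\{\int_Eg_*:\ |E|\le\Phi(\lambda)\Big\}.
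\]
Both functions are nonincreasing. The integral of any translate of $g_*$ over $\{z_j>\lambda\}$ is at most $\Gamma(\lambda)$.

The first lemma counts pairs of nearby points between which $z_j$ crosses a band of levels. It exploits the nonlocal interaction between the two sides of a level set, as in \cite{CCV}.

\begin{lem}\label{cross}
Let $j\ge2$, $0<\mu\le\lambda$ and $0<\rho\le2^{-j}$. Then
\begin{equation}\label{c1}
\sup_t|\{x:z_j(x,t)>\lambda+2\mu\}|\lesssim2^j\lambda\mu^{-2}\Gamma(\lambda)
\end{equation}
and
\begin{equation}\label{c2}
\rho^{-n}\big|\{(x,y,t):|x-y|\le\rho,\ z_j(x,t)>\lambda+\mu,\ z_j(y,t)\le\lambda\}\big|\lesssim\rho^\nu\lambda\mu^{-p}\Gamma(\lambda).
\end{equation}
\end{lem}

\begin{proof}
Write $h=2^{-j}e$, $w=D_hu$ and $z=z_j=2^j\chi w$. Let $\psi(\tau)=\min\{(\tau-\lambda)_+/\mu,1\}$, and let $\Psi$ be its primitive with $\Psi(0)=0$. We test \eqref{diff} with $\phi=\chi\psi(z)$. The time term is
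\[
\langle\partial_tw,\phi\rangle=2^{-j}\frac d{dt}\int\Psi(z)\,dx-\int w\,\psi(z)\,\partial_t\chi\,dx .
\]
We have $|w|\le1+|w|^{p-1}\le g_*$. So the last term and the right-hand side of \eqref{diff} contribute at most $c\Gamma(\lambda)$ after integration in time.

By symmetry, it suffices to consider pairs $(x,y)$ with $z(x)\ge z(y)$. Only those with $z(x)>\lambda$ contribute. We now write $\cJ=J(d_0u_h)-J(d_0u)$. Let $\chi_+=\max\{\chi(x),\chi(y)\}$, and let $x_*$ be the other point of the pair, where $\chi$ is smaller; take $x_*=y$ in case of equality. Then
\[
d_0\phi=\chi_+d_0\psi(z)+\psi(z(x_*))\,d_0\chi\quad\text{and}\quad2^j\chi_+d_0w=d_0z-2^jw(x_*)\,d_0\chi .
\]
By the definition of $g_*$,
\begin{equation}\label{err}
\int_{\{z(x,t)>\lambda\}}\int_{|x-y|\le\frac14}|\cJ|\,|d_0\chi|\,K(x-y)\,dy\,dx\,dt\lesssim\Gamma(\lambda).
\end{equation}

Call the pair \emph{good} if $2^jw(x_*)d_0\chi\le\frac12d_0z$, and \emph{bad} otherwise. For a good pair, $\chi_+d_0w\ge2^{-j-1}d_0z\ge0$. Since $p\ge2$ and $\chi_+\le1$, it follows that
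\begin{equation}\label{good}
\chi_+\cJ\gtrsim\chi_+(d_0w)^{p-1}\gtrsim(2^{-j}d_0z)^{p-1}.
\end{equation}
Since $w(x)>0$, a bad pair must have $x_*=y$, $d_0\chi>0$ and $w(y)>0$. Multiplying the defining inequality by $\chi(y)$ gives $\chi(y)d_0z\le2z(y)d_0\chi$. If $d_0\psi(z)\ne0$, then $z(y)<2\lambda$, and therefore
\[
\chi_+d_0\psi(z)\le d_0\chi+\frac{\chi(y)\,d_0z}\mu\le\frac{5\lambda}\mu\,d_0\chi .
\]
So the bad pairs are controlled by \eqref{err}. We conclude that
\begin{equation}\label{flux}
2^{-j}\sup_t\int\Psi(z)\,dx+\iiint_{\text{good},\ |x-y|\le\frac14}\chi_+\,\cJ\,d_0\psi(z)\,K\lesssim\frac\lambda\mu\Gamma(\lambda).
\end{equation}
As $\Psi(z)\ge\mu$ on $\{z>\lambda+2\mu\}$, this proves \eqref{c1}.

For the pairs in \eqref{c2} we have $d_0\psi(z)=1$ and $d_0z\ge\mu$. If such a pair is good, then by \eqref{good} the integrand in \eqref{flux} is at least $c^{-1}(\rho\mu)^{p-1}\rho^{-n-sp}=c^{-1}\mu^{p-1}\rho^{-n-\nu}$. This gives the bound \eqref{c2} for the good pairs. If the pair is bad, then $\mu\lesssim2^j\rho|w(y)|$. Since $2^j\rho\le1$ and $\nu\le p-1$,
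\[
1\lesssim\mu^{1-p}(2^j\rho)^\nu|w(y)|^{p-1}\le\mu^{1-p}\rho^\nu g_*(y,t).
\]
Integrating over $(x,t)\in\{z>\lambda\}$ and $y-x\in B_\rho$ gives the bound for the bad pairs.
\end{proof}

We now pass from one scale to all scales. Put $b=1+\frac\nu{n+1}$.

\begin{lem}\label{level}
There is $c_1>0$, depending only on $n,s,p,\Lambda$, such that, if $0<\mu\le\lambda$ and $\lambda\Gamma(\lambda)\le c_1\mu^2$, then
\[
\Phi(\lambda+4\mu)\lesssim\mu^{2-p}\big(\lambda\mu^{-2}\Gamma(\lambda)\big)^b .
\]
\end{lem}

\begin{proof}
Write $\Gamma=\Gamma(\lambda)$. If $\Gamma=0$, then $\Phi(\lambda)=0$, so we assume that $\Gamma>0$. For a small constant $c_0$, let $l$ be the largest integer with $2^{l(n+1)}\lambda\mu^{-2}\Gamma\le c_0$. Taking $c_1=2^{-2(n+1)}c_0$, we have $l\ge2$. Let $\rho=2^{-l}$.

\noindent\textbf{Step 1. The scales $2\le j\le l$.} By \eqref{c1}, the set $\{z_j(\cdot,t)>\lambda+2\mu\}$ has measure at most $cc_0\rho^n\le\frac12|B_\rho|$ for every $t$. So for every $x$ we have $z_j\le\lambda+2\mu$ on half of $B_\rho(x)$. Applying \eqref{c2} at the level $\lambda+2\mu$, we get
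\begin{equation}\label{coarse}
|\{z_j>\lambda+3\mu\}|\lesssim2^{-l\nu}\lambda\mu^{-p}\Gamma .
\end{equation}

\noindent\textbf{Step 2. The scales $j>l$.} Let $\mu_j=c_2\mu2^{-(j-l)\nu/(2p)}$, where $c_2$ is chosen so that $\sum_{j>l}\mu_j=\mu$. Put $\lambda_l=\lambda+3\mu$, $\lambda_j=\lambda_{j-1}+\mu_j$ and $E_j=\{z_j>\lambda_j\}$. With $h=2^{-j}e$ and $w=D_hu$, we have
\[
\big|z_{j-1}-\tfrac12\big(z_j+(z_j)_h\big)\big|=2^{j-1}|D_h\chi|\,|w_h|\le c_3|w_h| .
\]
Since $2^{j\nu}|w|^{p-1}\le g_*$, the part of $E_j$ where $c_3|w_h|>\mu_j/2$ has measure at most $c\,2^{-j\nu}\mu_j^{1-p}\Gamma$. At the remaining points of $E_j\setminus E_{j-1}$,
\[
z_j(x,t)>\lambda_{j-1}+\mu_j\quad\text{and}\quad z_j(x+h,t)\le\lambda_{j-1}.
\]
Take any $y\in B_{|h|/2}(x+\frac h2)$. If $z_j(y,t)\le\lambda_{j-1}+\frac{\mu_j}2$, then the pair $(x,y)$ crosses the band $(\lambda_{j-1}+\frac{\mu_j}2,\lambda_j)$. Otherwise the pair $(y,x+h)$ crosses the band $(\lambda_{j-1},\lambda_{j-1}+\frac{\mu_j}2)$. Applying \eqref{c2} with $\rho=2^{-j}$ to these two bands gives
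\[
|E_j\setminus E_{j-1}|\lesssim2^{-j\nu}\lambda\mu_j^{-p}\Gamma\lesssim2^{-(j-l)\nu/2}\,2^{-l\nu}\lambda\mu^{-p}\Gamma .
\]
Summing over $j$ and using \eqref{coarse}, we obtain $\Phi(\lambda+4\mu)\lesssim2^{-l\nu}\lambda\mu^{-p}\Gamma$. The lemma follows, since $2^{-l}\lesssim(\lambda\mu^{-2}\Gamma)^{1/(n+1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Put $P=p-2+b=\frac{n(p-1)+sp}{n+1}$. Note that $\Gamma(\lambda)\le\|g_*\|_\gamma\Phi(\lambda)^{1/\gamma'}$. Note also that $b<\gamma'$ if $\gamma<N$, and $b>\gamma'$ if $\gamma>N$.

(1) The exponent in the statement is $q=P/(1-b/\gamma')>1$. Let
\[
\lambda_i=5^i\max\{1,\|g_*\|_1/c_1\}\quad\text{and}\quad y_i=\lambda_i^q\Phi(\lambda_i).
\]
Lemma \ref{level} applies with $\mu=\lambda=\lambda_i$. Since $q-P=qb/\gamma'$, it gives
\begin{equation}\label{rec}
y_{i+1}\lesssim\big(\lambda_i^{q/\gamma'}\Gamma(\lambda_i)\big)^b\le\|g_*\|_\gamma^b\,y_i^{b/\gamma'}.
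\end{equation}
As $b/\gamma'<1$, the sequence $(y_i)$ is bounded. Next, for $\eps>0$ and $M_i=\eps\lambda_i^{q/\gamma}$, we have $\Gamma(\lambda_i)\le M_i\Phi(\lambda_i)+\int_{\{g_*>M_i\}}g_*$. The first inequality in \eqref{rec} then gives
\[
y_{i+1}\le c(\eps y_i)^b+c\Big(\lambda_i^{q/\gamma'}\int_{\{g_*>M_i\}}g_*\Big)^b .
\]
Since $(y_i)$ is bounded and $b>1$, we can fix $\eps$ so that the first term is at most $y_i/2$. The $M_i$ increase geometrically and $\lambda_i^{q/\gamma'}=(M_i/\eps)^{\gamma-1}$. Hence
\[
\sum_iy_i\le2y_0+c\Big(\eps^{1-\gamma}\int g_*^\gamma\Big)^b<\infty .
\]
Thus $(z_j)_+$ is bounded in $L^q$, uniformly in $j$. The same argument applies to $-u$, and $e$ is arbitrary. So the difference quotients of $u$ are bounded in $L^q(Q_1)$, and $\nabla u\in L^q(Q_1)$.

(2) We use the iteration of De Giorgi and Stampacchia. For large $\lambda$, put
\[
\lambda_i=\lambda(2-2^{-i}),\qquad\mu_i=2^{-i-3}\lambda,\qquad\Phi_i=\Phi(\lambda_i),
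\]
so that $\lambda_{i+1}=\lambda_i+4\mu_i$. Fix $M\ge2\gamma'$ with $M(\frac b{\gamma'}-1)\ge p-2+2b$. We claim that $\Phi_i\le2^{-Mi}|Q_2|$ for all $i$ if $\lambda$ is large enough. This is clear for $i=0$. If it holds for $i$, then $\lambda_i\mu_i^{-2}\Gamma(\lambda_i)\le C/\lambda\le c_1$. So Lemma \ref{level} gives
\[
\Phi_{i+1}\le C\lambda^{-P}2^{i(p-2+2b)}2^{-Mib/\gamma'}\le C\lambda^{-P}2^{-Mi}.
\]
Here $C$ is independent of $i$ and $\lambda$, so the claim follows. Hence $\Phi(2\lambda)=0$, that is, $z_j\le2\lambda$ almost everywhere for all $j$. As before, this gives $\nabla u\in L^\infty(Q_1)$.

Translation and scaling now give both assertions throughout $\Omega_T$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AM} E. Acerbi and G. Mingione, \emph{Gradient estimates for a class of parabolic systems}, Duke Math. J. 136 (2007).
\bibitem{ABDM} P. Andrade, V. B\"ogelein, F. Duzaar and K. Moring, \emph{Calder\'on--Zygmund estimates for parabolic $p$-Laplacian systems with non-divergence form right-hand sides}, arXiv:2604.21727.
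\bibitem{ABES} P. Auscher, S. Bortz, M. Egert and O. Saari, \emph{Nonlocal self-improving properties: a functional analytic approach}, Tunis. J. Math. 1 (2019).
\bibitem{BDLM} V. B\"ogelein, F. Duzaar, N. Liao and K. Moring, \emph{Sharp gradient integrability for $(s,p)$-Poisson type equations}, preprint (2026).
\bibitem{BLS} L. Brasco, E. Lindgren and A. Schikorra, \emph{Higher H\"older regularity for the fractional $p$-Laplacian in the superquadratic case}, Adv. Math. 338 (2018).
\bibitem{BLSt} L. Brasco, E. Lindgren and M. Str\"omqvist, \emph{Continuity of solutions to a nonlinear fractional diffusion equation}, J. Evol. Equ. 21 (2021).
\bibitem{BM} H. Brezis and P. Mironescu, \emph{Where Sobolev interacts with Gagliardo--Nirenberg}, J. Funct. Anal. 277 (2019).
\bibitem{BK} S.-S. Byun and K. Kim, \emph{$L^q$ estimates for nonlocal $p$-Laplacian type equations with BMO kernel coefficients in divergence form}, arXiv preprint (2023).
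\bibitem{BKK} S.-S. Byun, K. Kim and D. Kumar, \emph{Calder\'on--Zygmund theory of nonlocal parabolic equations with discontinuous coefficients}, arXiv preprint (2023).
\bibitem{CCV} L. Caffarelli, C. H. Chan and A. Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. 24 (2011).
\bibitem{DKLN} L. Diening, K. Kim, H.-S. Lee and S. Nowak, \emph{Gradient estimates for parabolic nonlinear nonlocal equations}, Calc. Var. Partial Differential Equations 64 (2025).
\bibitem{DN} L. Diening and S. Nowak, \emph{Calder\'on--Zygmund estimates for the fractional $p$-Laplacian}, Ann. PDE 11 (2025).
\bibitem{GLT} P. Garain, E. Lindgren and A. Tavakoli, \emph{Higher H\"older regularity for a subquadratic nonlocal parabolic equation}, J. Differential Equations 419 (2025).
\bibitem{GJS} D. Giovagnoli, D. Jesus and L. Silvestre, \emph{H\"older gradient estimates for fractional $p$-caloric functions}, arXiv:2609.20097.
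\bibitem{JSU} D. Jesus, A. Sobral and J. M. Urbano, \emph{Fractional $p$-caloric functions are Lipschitz}, arXiv:2603.12065.
\bibitem{KL} J. Kinnunen and J. L. Lewis, \emph{Higher integrability for parabolic systems of $p$-Laplacian type}, Duke Math. J. 102 (2000).
\bibitem{KMS} T. Kuusi, G. Mingione and Y. Sire, \emph{Nonlocal self-improving properties}, Anal. PDE 8 (2015).
\bibitem{LZ} Y. Li and C. Zhang, \emph{Gradient estimates for the fractional $p$-Laplacian in the superquadratic regime}, arXiv:2609.06924.
\bibitem{MSY} T. Mengesha, A. Schikorra and S. Yeepo, \emph{Calder\'on--Zygmund type estimates for nonlocal PDE with H\"older continuous kernel}, Adv. Math. 383 (2021).
\bibitem{N} S. Nowak, \emph{Improved Sobolev regularity for linear nonlocal equations with VMO coefficients}, Math. Ann. 385 (2023).
\bibitem{Sch} A. Schikorra, \emph{Nonlinear commutators for the fractional $p$-Laplacian and applications}, Math. Ann. 366 (2016).
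\bibitem{SS} A. Sen and F. Sk, \emph{Calder\'on--Zygmund type estimates for fractional $p$-Poisson equations in the subquadratic case}, arXiv:2612.00382.
\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps II. Small energy in two dimensions}, Comm. Math. Phys. 224 (2001).
\bibitem{Tav} A. Tavakoli, \emph{A perturbative approach to H\"older continuity of solutions to a nonlocal $p$-parabolic equation}, J. Evol. Equ. 24 (2024).
\end{thebibliography}

\end{document}
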